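\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Hi}{H^\infty}
\newcommand{\M}{\mathcal M}
\newcommand{\RI}{\mathscr R_{I}}
\newcommand{\RII}{\mathscr R_{II}}
\newcommand{\JJ}{\mathfrak J}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\tp}{top}
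\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Regularity points for $\Hi+C$]{Regularity points and one-point
$QC$-level sets for $\Hi+C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 46J15; Secondary 30H50}
\keywords{Regularity points; $k$-hulls; $QC$-level sets; Douglas algebras;
trivial Gleason parts; vanishing mean oscillation}

\begin{abstract}
We prove that there are $QC$-level sets consisting of a single point, and that
these points are dense in the Shilov boundary of $\Hi$. In particular $\Hi+C$
has regularity points of type two, which answers a question recorded by
Feinstein and Mortini. Such regularity points also exist outside the Shilov
boundary, and their closure is exactly the set of points with trivial Gleason
part. Moreover, we describe all $k$-hulls in terms of harmonic measure, and show
that two of them meet if and only if they lie in the same $QC$-level set.
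\end{abstract}

\maketitle

\section{Introduction}

This note settles a problem left open in the paper of Feinstein and Mortini
\cite{fm} on partial regularity: is there a point $x$ in the spectrum of $\Hi+C$
which is the only common zero of the functions vanishing near $x$? We show that
such points exist, both on and off the Shilov boundary, and we determine their
closure. On the Shilov boundary the problem turns out to be equivalent to a
question about the Shilov decomposition of $\Hi+C$, namely whether a $QC$-level
set can be a singleton.

Let $\D$ be the open unit disk, $\T$ its boundary, and $|E|$ the normalized
Lebesgue measure of $E\subseteq\T$. We regard $\Hi$ and $C=C(\T)$ as subalgebras
of $L^\infty=L^\infty(\T)$, and $QC$ denotes the algebra of all $f\in\Hi+C$ with
$\overline f\in\Hi+C$. A closed algebra between $\Hi+C$ and $L^\infty$ is a
\emph{Douglas algebra}. Writing $M(A)$ for the spectrum of $A$, we put
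\[
\M=M(\Hi+C)=M(\Hi)\setminus\D,\qquad X=M(L^\infty)\subseteq\M .
\]
The set $X$ is the Shilov boundary of $\Hi$ and of every Douglas algebra.

Each $m\in M(\Hi)$ has a unique representing measure $\mu_m$ on $X$, whose
support is denoted by $\supp m$. For $u\in L^\infty$, the function
$\hat u(m)=\int u\,d\mu_m$ is a continuous extension of the Poisson integral of
$u$ to $M(\Hi)$. We omit the hat when $u\in\Hi+C$. By the corona theorem, $\D$
is dense in $M(\Hi)$. For $W\subseteq\D$ we put $W^*=\overline W\cap\M$, the
closure being taken in $M(\Hi)$. A limit \emph{along} $W$ is a limit as
$|z|\to1$, $z\in W$. Thus a continuous function on $M(\Hi)$ vanishes on $W^*$ if
and only if it tends to $0$ along $W$.

All of this can be found in Garnett's book \cite{G}. In estimates, $C$ and $c$
denote positive constants, which are absolute unless subscripts indicate
otherwise. We work in ZFC; in particular, the continuum hypothesis is not used.

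\section{Regularity points and level sets: the definitions}

\subsection{$k$-hulls and $QC$-level sets}

\begin{definition}
Let $x\in\M$, and let $\JJ(x)$ be the ideal of all functions in $\Hi+C$ that
vanish on a neighborhood of $x$ in $\M$.
\begin{enumerate}
\item The \emph{$k$-hull} $k(x)$ is the set of common zeros of $\JJ(x)$ in $\M$.
\item $x$ is a \emph{regularity point of type one}, $x\in\RI$, if $x\notin k(y)$
for all $y\ne x$.
\item $x$ is a \emph{regularity point of type two}, $x\in\RII$, if $k(x)=\{x\}$.
\item The \emph{$QC$-level set} of $x$ is
$Q(x)=\{y\in\M: q(y)=q(x)\text{ for all }q\in QC\}$.
\end{enumerate}
\end{definition}

The first three notions make sense in any Banach function algebra. The two kinds
of regularity points were studied by Feinstein and Somerset \cite{fs}; the names
are those of \cite{fm}. The $k$-hulls were introduced by Gorkin and Mortini
\cite{gm1} in their work on spectral synthesis, and applied to closed prime
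ideals in \cite{gm2}. Izuchi \cite{iz2} showed that the $k$-hull of a cluster
point of a thin sequence is minimal. By \cite[Theorem 3.1]{fm},
\begin{equation}\label{typeone}
\RI=X.
\end{equation}
Whether $\RII$ is empty is stated as an open problem at the end of
\cite[Section 3]{fm}, with reference to the work of Gorkin, Mortini and Izuchi.

Since $QC$ is a $C^*$-algebra, we have
\begin{equation}\label{incl}
k(x)\subseteq Q(x)\quad\text{and}\quad\supp x\subseteq Q(x).
\end{equation}
Hence a one-point level set would be a point of $\RII$. The sets $Q(x)\cap X$
form the Shilov decomposition of $X$. Sarason \cite{sa2} proved that Bishop's
decomposition into maximal antisymmetric sets is strictly finer, and Gorkin
\cite{go} proved that this finer decomposition contains singletons. Her theorem
is the closest earlier result to Theorem \ref{onepoint}. To our knowledge, the
corresponding question for level sets has remained open since then.

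\subsection{The theorems we use}

For $u\in L^\infty$ and $z\in\D$ let
\[
s_z(u)=\min_{\lambda\in\mathbb C}\|u-\lambda\|_{L^2(\mu_z)},
\qquad \|u\|_*=\sup_{z\in\D}s_z(u).
\]
The seminorm $\|\cdot\|_*$ is equivalent to the $BMO$-seminorm, and
$s_z(uv)\le s_z(u)+s_z(v)$ if $\|u\|_\infty,\|v\|_\infty\le1$. Let $\Gamma$ be
the set of points of $\M$ whose Gleason part is a singleton, and let
$G=\M\setminus\Gamma$.

\smallskip
\emph{Sarason's theorem} \cite{sa1}. We have $QC=L^\infty\cap VMO$.
Equivalently, $u\in L^\infty$ belongs to $QC$ if and only if $s_z(u)\to0$ as
$|z|\to1$, that is, if and only if $u$ is constant on $\supp m$ for every
$m\in\M$.

\smallskip
\emph{Wolff's theorem} \cite{wo}. For every $u\in L^\infty$ there is an outer
function $w\in QC\cap\Hi$ with $wu\in QC$.

\smallskip
\emph{The Chang--Marshall theorem} \cite[Chapter IX]{G}. A Douglas algebra is
generated by $\Hi$ and the conjugates of the interpolating Blaschke products
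that are invertible in it.

\smallskip
\emph{Hoffman's theorems} \cite{ho}. The set $G$ is the union of the sets $W^*$,
where $W$ runs through the interpolating sequences in $\D$. The parts in $G$ are
analytic disks, and $\Gamma$ is closed. If a net $(z_\alpha)$ in $\D$ converges
to $x\in\Gamma$, then for each $h\in\Hi$ and $R>0$ the oscillation of $h$ on the
hyperbolic disk with center $z_\alpha$ and radius $R$ tends to $0$.

\smallskip
\emph{Su\'arez's theorem} \cite{su}. The set $\Gamma$ is totally disconnected.

\subsection{Scheme of the paper}

In Section \ref{level} we construct a dense set of points $x\in X$ with
$Q(x)=\{x\}$ (Theorem \ref{onepoint}).

In Section \ref{hulls} we determine $k(x)$ for every $x\in\M$ (Theorem
\ref{hull}). We then show that the $k$-hulls in a given level set have a
smallest member, and that those contained in a given $k$-hull form a chain
(Theorem \ref{tree}). It follows that the points of $\RII\cap X$ are exactly the
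one-point level sets.

Section \ref{off} deals with points outside $X$, whose level sets are never
singletons. A different construction shows that $\RII\setminus X$ is dense in
$\Gamma$ (Theorem \ref{dense}).

\section{One-point $QC$-level sets}\label{level}

For a single function $u$, Wolff's theorem yields many level sets on which $u$
is constant. We need one level set that works for all $u$. We first handle any
$n$ functions at a time, and then let $n$ tend to infinity. This scheme is
borrowed from the construction of remote points by van Douwen \cite{vd} and by
Chae and Smith \cite{cs}.

\begin{lemma}\label{linked}
Let $E\subseteq\T$ have positive measure, let $\e>0$ and let $n\ge1$. To each
$u$ in the unit ball of $L^\infty$ one can assign a function $q_u\in QC$ in such
a way that
\begin{enumerate}
\item $0\le q_u\le\chi_E$, $q_uu\in QC$, and
$\|q_u\|_*,\ \|q_uu\|_*\le2\e$;
\item for any $u_1,\dots,u_n$, the set where $q_{u_1}=\dots=q_{u_n}=1$ has
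positive measure.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma(\zeta)=\min\{1,t^{-1}\log^+(1/|1-\zeta|)\}$. This function is
continuous and equals $1$ on an arc $A$. As $\log|1-\zeta|\in BMO$, we can fix
$t$ so large that $\|\gamma\|_*<\e$ and $\|\gamma\|_2<\e$. Put
$\gamma_k(\zeta)=\gamma(\zeta^k)$. Then $s_z(\gamma_k)=s_{z^k}(\gamma)<\e$.

We claim that if $v\in QC$ and $\|v\|_\infty\le1$, then
\begin{equation}\label{damp}
\|\gamma_kv\|_*\le2\e\quad\text{for all large }k.
\end{equation}
Choose $r<1$ such that $s_z(v)\le\e$ for $|z|>r$. For these $z$ we have
$s_z(\gamma_kv)\le2\e$ for every $k$. For $|z|\le r$ we have
$s_z(\gamma_kv)^2\le\widehat{\gamma^2}(z^k)$, and this tends uniformly to
$\|\gamma\|_2^2$. This proves \eqref{damp}.

Let $A_k=\{\zeta:\zeta^k\in A\}$. By the Riemann--Lebesgue lemma,
$|F\cap A_k|\to|F|\,|A|$ for every measurable set $F$. Choosing its elements one
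after another, we obtain an infinite set $\Lambda\subseteq\N$ such that
\[
\Bigl|E\cap\bigcap_{k\in s}A_k\Bigr|\ge(|A|/2)^{\#s}\,|E|
\quad\text{for every finite }s\subseteq\Lambda .
\]
Put $\eta=(|A|/2)^n|E|/n$. Note that $\Lambda$ and $\eta$ do not depend on $u$.

Now let $u$ be given. Apply Wolff's theorem to $u$ and to $\chi_E$, and let $w$
be the product of the two outer functions. On each set $\supp m$, $m\in\M$,
either $w$ vanishes, or both $u$ and $\chi_E$ are constant. Hence, for
$p=\chi_E\min\{1,\lambda|w|\}$ with $\lambda>0$, both $p$ and $pu$ belong to
$QC$. Since $w\ne0$ almost everywhere, we can fix $\lambda$ so that
$|E\setminus\{p=1\}|<\eta$. By \eqref{damp}, applied to $p$ and $pu$, the
function $q_u=\gamma_kp$ satisfies (1) for a suitable $k\in\Lambda$.

Each $q_u$ equals $1$ on a set $E\cap A_k$, $k\in\Lambda$, apart from a set of
measure less than $\eta$. Any $n$ of the sets $E\cap A_k$, $k\in\Lambda$, meet
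in measure at least $n\eta$. This gives (2).
\end{proof}

\begin{theorem}\label{onepoint}
Every non-empty open subset of $X$ contains $2^{\mathfrak c}$ points $x$ with
$Q(x)=\{x\}$.
\end{theorem}

\begin{proof}
We identify measurable subsets of $\T$, modulo null sets, with clopen subsets of
$X$. Choose disjoint sets $E_1,E_2,\dots$ of positive measure inside the given
open set, so that their union, too, defines a clopen subset of it. Let $q_{u,n}$
be given by Lemma \ref{linked} for $E_n$, $\e=2^{-n}$ and $n$, and put
\[
q_u=\sum_{n\ge1}q_{u,n}.
\]
The terms are carried by disjoint sets. So $0\le q_u\le1$, and the series
converges in each $L^2(\mu_z)$. In the estimate
$s_z(q_u)\le\sum_ns_z(q_{u,n})$, the $n$-th term is at most $2^{1-n}$ and tends
to $0$ as $|z|\to1$. Hence $q_u\in QC$. In the same way $q_uu\in QC$.

Let $F_u=\{\zeta\in\T:q_u(\zeta)=1\}$. For $n\ge l$, the set
$E_n\cap F_{u_1}\cap\dots\cap F_{u_l}$ has positive measure. Thus, if
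$\mathscr U$ is a free ultrafilter on $\N$, the measurable sets $F_u$
($\|u\|_\infty\le1$) and $\bigcup_{n\in A}E_n$ ($A\in\mathscr U$) define clopen
subsets of $X$ with the finite intersection property. Let $x$ be a common point.
Different ultrafilters give different points, and there are $2^{\mathfrak c}$ of
them.

For each $u$ we have $q_u(x)=1$, so $q_u=1$ on $Q(x)$. Therefore $u$ agrees on
$Q(x)\cap X$ with the $QC$-function $q_uu$, and so is constant there. It follows
that $Q(x)\cap X=\{x\}$. If $m\in Q(x)$, then $\supp m=\{x\}$ by \eqref{incl},
whence $m=x$.
\end{proof}

By \cite[Lemma 5.6]{fm}, the $k$-hull of $x$ with respect to a Douglas algebra
is contained in $k(x)$. Together with \eqref{incl}, this gives

\begin{corollary}
For every Douglas algebra, the regularity points of type two include a dense
subset of the Shilov boundary.
\end{corollary}

\section{The $k$-hulls of $\Hi+C$}\label{hulls}

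\subsection{$k$-hulls and harmonic measure}

For $u\in L^\infty$, let $N(u)$ be the set of all $m\in\M$ such that $u$ is not
constant on $\supp m$. If $\|u\|_\infty\le1$ and $|\hat u(m)|=1$, then
$m\notin N(u)$. Our first lemma is a variant of Axler's factorization theorem
\cite{ax}, and is proved by his method.

\begin{lemma}\label{axler}
Let $W\subseteq\D$, and let $u\in L^\infty$ satisfy $\|u\|_\infty\le1$ and
$|\hat u|=1$ on $W^*$.
\begin{enumerate}
\item There is a Blaschke product $B$ with $|B|=1$ on $W^*$ and $B=0$ on $N(u)$.
\item If $x\in\M$ and $|\hat u(x)|<1$, there is $g\in\JJ(x)$ with
$\|g\|_\infty\le1$ and $|g|=1$ on $W^*$. In particular
$k(x)\cap W^*=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be the Douglas algebra generated by $\Hi+C$, $u$ and $\overline u$. Its
spectrum consists of the $m\in\M$ for which $\mu_m$ is multiplicative on $D$. So
$M(D)=\M\setminus N(u)\supseteq W^*$. By the Chang--Marshall theorem, $D$ is
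generated by $\Hi$ and the conjugates of a sequence of Blaschke products
$b_1,b_2,\dots$, and then $M(D)=\bigcap_j\{|b_j|=1\}$. We arrange that every
term of the sequence is repeated infinitely often.

Since $|b_j|\to1$ along $W$, deleting finitely many zeros of $b_j$ gives a
Blaschke product $b_j'$ with $|b_j'|>1-2^{-j}$ on $W\cup\{0\}$. Normalize it by
$b_j'(0)>0$. Then $B=\prod_jb_j'$ is a Blaschke product, and $|B|\to1$ along $W$
by dominated convergence. On $\M$ we have $|B|\le|b_j|^n$ for all $j$ and $n$,
so $B=0$ on $N(u)$. This proves (1).

Every finite product of the $b_j$ divides $B$ in $\Hi+C$. Hence
$BD\subseteq\Hi+C$. Let $|\hat u(x)|<t<1$, and let $\phi:[0,1]\to[0,1]$ be
continuous, with $\phi=0$ on $[0,t]$ and $\phi(1)=1$. Then $\phi(|u|)\in D$, and
so $g=B\cdot B\phi(|u|)$ belongs to $\Hi+C$ and vanishes on $N(u)$. For
$m\in M(D)$ we have $g(m)=B(m)^2\phi(|\hat u(m)|)$. Thus $g$ vanishes on
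$\{m\in\M:|\hat u(m)|<t\}$, and $|g|=1$ on $W^*$.
\end{proof}

We need some notation. For an arc $I$ with midpoint $\zeta_I$, let
$z_I=(1-|I|)\zeta_I$ and
\[
\bx(I)=\{r\zeta:\zeta\in I,\ 0\le1-r\le|I|\},\quad
\tp(I)=\{z\in\bx(I):1-|z|>|I|/2\}.
\]
Let $\cD$ be the family of half-open dyadic arcs. The sets $\tp(I)$, $I\in\cD$,
partition $\D$ and have bounded hyperbolic diameter. For $W\subseteq\D$, let
$\cD_R(W)$ be the family of those $I\in\cD$ for which the hyperbolic distance
from $z_I$ to $W$ is at most $R$. A limit \emph{along} a family of arcs is a
limit as $|I|\to0$ within the family.

We say that $\cW\subseteq\cD$ \emph{surrounds} $W$ if $\cD_R(W)\setminus\cW$ is
finite for every $R$. By a diagonal argument, a function on $\cD$ that tends to
$0$ along every $\cD_R(W)$ tends to $0$ along some family surrounding $W$.

For a positive measure $\mu$ on $\overline\D$, put
\[
U_\mu(z)=\int\frac{1-|z|^2}{|1-\overline wz|^2}\,d\mu(w).
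\]
If $I\in\cD$ and $z\in\tp(I)$, the usual splitting of the integral gives
\begin{equation}\label{poisson}
c\,\frac{\mu(\bx(I))}{|I|}\le U_\mu(z)\le
C\sum_{j\ge0}2^{-j}\max_{I'}\frac{\mu(\bx(I'))}{|I'|}.
\end{equation}
Here $2^j|I|\le1$, and $I'$ runs through the dyadic arc of length $2^j|I|$
containing $I$ and its two neighbors. In particular, \emph{if
$\mu(\bx(I))/|I|$ is bounded on $\cD$ and tends to $0$ along every $\cD_R(W)$,
then $U_\mu\to0$ along $W$.}

\begin{definition}
For $\cF\subseteq\cD$ and $I\in\cD$, let
\[
d_{\cF}(I)=\frac1{|I|}\Bigl|\bigcup\{J\in\cF:J\subseteq I\}\Bigr|.
\]
The family $\cF$ is \emph{hidden from} $W\subseteq\D$ if $d_{\cF}\to0$ along
every $\cD_R(W)$.
\end{definition}

\begin{lemma}\label{hidden}
If $\cF$ is hidden from $W$, then there is $f\in\Hi$ with $\|f\|_\infty\le1$,
$|f|=1$ on $W^*$ and $\sup_{J\in\cF}|f(z_J)|<1$.
\end{lemma}

\begin{proof}
Choose $\cW$ surrounding $W$ such that $d_{\cF}\to0$ along $\cW$. Deleting
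finitely many arcs, we may assume that $d_{\cF}\le1/2$ on $\cW$. Then
$\cF\cap\cW=\emptyset$.

For $\zeta\in\T$, list the arcs of $\cF\cup\cW$ that contain $\zeta$ in
decreasing order. Call a maximal block of consecutive entries from $\cF$ a
\emph{run}. The entry following a run, if there is one, belongs to $\cW$ and is
called the \emph{exit} of the run. Let $\cZ$ be the family of all exits, and let
$E$ be the set of those $\zeta$ that have a run without exit. Put
\[
\mu=\sum_{J\in\cZ}|J|\,\delta_{z_J}+\chi_E\,\frac{d\theta}{2\pi},\qquad
\nu(I)=\sum_{J\in\cZ,\ J\subsetneq I}|J|+|E\cap I|.
\]
Thus $\mu(\bx(I))$ equals $\nu(I)+|I|$ if $I\in\cZ$, and $\nu(I)$ otherwise.
Moreover, $\nu(I)$ is the integral over $I$ of the number $n_I(\zeta)$ of runs
that either have an exit properly contained in $I$ or have no exit.

If $I\in\cF$, then $n_I\ge1$ on $I$, and so $\nu(I)\ge|I|$.

If $I\in\cW$, all the runs counted by $n_I$ begin inside $I$, and so
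$|\{n_I\ge1\}|=d_{\cF}(I)|I|$. The exits of the $j$-th such runs are disjoint
arcs of $\cW$ contained in $\{n_I\ge j\}$. A further run occurs on at most half
of each of them. Hence $|\{n_I\ge j+1\}|\le\frac12|\{n_I\ge j\}|$, and
\begin{equation}\label{runs}
\nu(I)\le2d_{\cF}(I)|I|\le|I|\qquad(I\in\cW).
\end{equation}

For arbitrary $I\in\cD$, let $I'$ run through the maximal arcs of $\cW$ properly
contained in $I$. Then $n_I\le1+n_{I'}$ on $I'$, and $n_I\le1$ on the rest of
$I$. So $\nu(I)\le2|I|$ and $\mu(\bx(I))\le3|I|$.

If $I\in\cD_R(W)$ is small enough, then both $I$ and its dyadic parent lie in
$\cW$, so that $I\notin\cZ$. By \eqref{runs} and \eqref{poisson}, it follows
that $U_\mu\to0$ along $W$. Also $U_\mu(z_J)\ge c$ for $J\in\cF$.

Let $f$ be the product of the Blaschke product with zeros $z_J$, $J\in\cZ$, and
the outer function with modulus $\exp(-\chi_E)$. The Blaschke factor $b_w$ with
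zero $w$ satisfies
\begin{equation}\label{factor}
1-|b_w(z)|^2=\frac{(1-|w|^2)(1-|z|^2)}{|1-\overline wz|^2}.
\end{equation}
Hence $-\log|f|\ge U_\mu/2$ on $\D$, and $-\log|f|\le2U_\mu$ wherever
$U_\mu\le1/4$. So $f$ has the required properties.
\end{proof}

For an open set $V\subseteq M(\Hi)$, let $\omega_V$ be the harmonic measure of
$V\cap\D$. That is, $\omega_V$ is the lower envelope of the non-negative
superharmonic functions on $\D$ that are at least $1$ on $V\cap\D$.

\begin{theorem}\label{hull}
Let $x\in\M$ and let $S\subseteq\M$ be closed. The following are equivalent.
\begin{enumerate}
\item $k(x)\cap S=\emptyset$.
\item There are open sets $V\ni x$ and $O\supseteq S$ in $M(\Hi)$ such that
$\omega_V\to0$ along $O\cap\D$.
\item There is $f\in\Hi$ with $\|f\|_\infty\le1$ and $|f(x)|<1$ that has modulus
one on a neighborhood of $S$ in $\M$.
\item There is $g\in\JJ(x)$ with $\|g\|_\infty\le1$ that has modulus one on a
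neighborhood of $S$ in $\M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). By compactness it suffices to treat $S=\{y\}$. Take
$g\in\JJ(x)$ with $g(y)\ne0$. We may write $g=h+\varphi$, where $h\in\Hi$,
$\varphi\in C(\T)$ and $\|h\|_\infty+\|\varphi\|_\infty\le1$. Choose open sets
$V\ni x$ and $O\ni y$ with $g=0$ on $\overline V\cap\M$ and $|g|\ge a>0$ on $O$.

Let $z_n\in O\cap\D$ converge in the plane to $\zeta\in\T$. Put
$h_\zeta=h+\varphi(\zeta)$, so that $g(z)-h_\zeta(z)\to0$ as $z\to\zeta$. Given
$0<\e<1$, we have $|h_\zeta|<\e$ at all points of $V\cap\D$ close to $\zeta$.
So, for large $\lambda$, the non-negative superharmonic function
\[
\frac{\log|h_\zeta(z)|}{\log\e}+\lambda\re(1-\overline\zeta z)
\]
is at least $1$ on $V\cap\D$. Hence $\limsup\omega_V(z_n)\le\log a/\log\e$. Now
let $\e\to0$.

(2)$\Rightarrow$(3). The set $V$ contains a neighborhood of $x$ defined by
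finitely many functions in $\Hi$. By the Schwarz lemma, there are therefore an
open set $V'\ni x$ and $0<\delta<1$ such that
$\{z\in\D:|b_w(z)|\le\delta\}\subseteq V$ for all $w\in V'\cap\D$. Let $\cF$
consist of the $J\in\cD$ for which $\tp(J)$ meets $V'$. We show that $\cF$ is
hidden from $W=O\cap\D$.

Let $J_1,\dots,J_l\in\cF$ be disjoint subarcs of $I\in\cD$. Choose
$w_i\in\tp(J_i)\cap V'$, and put
\[
v=\sum_i\min\{-\log|b_{w_i}|,\,-\log\delta\},\qquad
\mu=\sum_i|J_i|\,\delta_{w_i}.
\]
By \eqref{factor}, $c_\delta U_\mu\le v\le C_\delta U_\mu$. As the $J_i$ are
disjoint, \eqref{poisson} shows that $v\le C_\delta$. The function $v$ is
continuous on the closed disk, vanishes on $\T$, and is harmonic outside a
compact subset of $V\cap\D$. Hence $v\le C_\delta\,\omega_V$ by the minimum
principle. If $z$ is within hyperbolic distance $R+1$ of $z_I$, then
$U_\mu(z)\ge c_R\sum_i|J_i|/|I|$. It follows that
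$d_{\cF}(I)\le C_{\delta,R}\,\omega_V(z)$, and so $\cF$ is hidden from $W$.

Let $f$ be given by Lemma \ref{hidden}. Then $|f|=1$ on $W^*\supseteq O\cap\M$.
By the Schwarz--Pick lemma, $|f|$ is bounded away from $1$ on $V'\cap\D$. Hence
$|f(x)|<1$.

(3)$\Rightarrow$(4). Choose an open set $O\supseteq S$ in $M(\Hi)$ with $|f|=1$
on $\overline O\cap\M$, and apply Lemma \ref{axler} with $W=O\cap\D$.

The implication (4)$\Rightarrow$(1) is clear.
\end{proof}

\subsection{The $k$-hulls inside a level set}

If $\|u\|_\infty\le1$, then $1-|\hat u|$ is the pointwise minimum of the
non-negative harmonic functions $1-\re(\gamma\hat u)$, $|\gamma|=1$. Suppose
that $u$ is not a unimodular constant. By Harnack's inequality,
$\log(1-|\hat u|)$ is Lipschitz for the hyperbolic metric, with an absolute
constant. The weak-type maximal inequality, applied to the harmonic function
that attains the minimum at $z_I$, gives
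\begin{equation}\label{weak}
\Bigl|\Bigl\{\zeta\in I:\sup_{1-|I|\le r<1}\bigl(1-|\hat u(r\zeta)|\bigr)
>\lambda\Bigr\}\Bigr|\le C\,\frac{1-|\hat u(z_I)|}{\lambda}\,|I|
\end{equation}
for every arc $I$ and every $\lambda>0$.

The next lemma is a $VMO$-analogue of a construction of Garnett and Jones
\cite{gj} and Uchiyama \cite{uc}, and is close to results of Izuchi \cite{iz1}.
We give a direct proof of the form we need.

\begin{lemma}\label{sep}
Let $B_1,B_2$ be Blaschke products with $\max\{|B_1|,|B_2|\}=1$ on $\M$. Then
there is $q\in QC$, $0\le q\le1$, such that $q=1$ on $\M\cap\{|B_1|<1\}$ and
$q=0$ on $\M\cap\{|B_2|<1\}$.
\end{lemma}

\begin{proof}
Choose $r_n\uparrow1$ such that $\max\{|B_1(z)|,|B_2(z)|\}>1-e^{-n}$ for
$|z|>r_n$. After deleting finitely many zeros, we can write
$B_i=\prod_{n\ge1}B_{i,n}$, where $B_{i,n}$ is a finite Blaschke product with
$|B_{i,n}(z)|>1-e^{-n}$ for $|z|\le r_n$. Put
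\[
a_{i,n}=\max\Bigl\{0,\,1+\frac1n\log(1-|B_{i,n}|)\Bigr\},\qquad
a_i=\sup_na_{i,n}.
\]
Each $a_{i,n}$ takes values in $[0,1]$, has compact support in $\D$, and is
$(C/n)$-Lipschitz for the hyperbolic metric. We note four properties.

(a) \emph{$a_1a_2=0$.} If $a_{1,n}(z)>0$ and $a_{2,n'}(z)>0$, and
$l=\max\{n,n'\}$, then $|z|>r_l$ and both $|B_i(z)|$ are less than $1-e^{-l}$.
This is impossible.

(b) \emph{For $t<1$, $a_i\to1$ along $\{|B_i|\le t\}$.} Indeed, let $0<\e<1$. On
the set $\{a_i\le1-\e\}$ we have $1-|B_{i,n}|\le e^{-\e n}$ for all $n$. So
$|B_i|\to1$ along this set, by dominated convergence.

(c) \emph{Let $\rho_k=1-2^{-k}$. The oscillation of
$\zeta\mapsto a_i(r\zeta)$ on arcs of length $2^{-k}$ is bounded, uniformly in
$r\le\rho_k$, by a number $\eta_k$ that tends to $0$.} For the oscillation of
$a_{i,n}(r\zeta)$ is at most $C/n$, and for fixed $n$ it tends to $0$ by uniform
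continuity.

(d) \emph{For $\e>0$, the set of $\zeta\in I$ such that
$a_i(r\zeta)>a_i(z_I)+\e$ for some $r\ge1-|I|$ has measure $o(|I|)$ as
$|I|\to0$.} For such $\zeta$ and $r$ there is an $n$ with $a_{i,n}(r\zeta)>0$
and
\[
1-|B_{i,n}(r\zeta)|>e^{\e n}\bigl(1-|B_{i,n}(z_I)|\bigr).
\]
The first condition forces $n\ge n(I)$, where $n(I)\to\infty$ as $|I|\to0$. By
\eqref{weak}, the measure is at most $C|I|\sum_{n\ge n(I)}e^{-\e n}$.

Now define functions on $\T$ by $q_0=0$,
\[
q_k(\zeta)=\min\bigl\{1-a_2(\rho_k\zeta),\,
\max\{a_1(\rho_k\zeta),q_{k-1}(\zeta)\}\bigr\},
\qquad q=\limsup_{k\to\infty}q_k .
\]
By (a), $a_1(\rho_k\zeta)\le q_k(\zeta)\le1-a_2(\rho_k\zeta)$. Let $I$ be any
arc of length $2^{-k}$, and put $\tau=q_k(\zeta_I)$. By (c) and induction, each
of $q_1,\dots,q_k$ has oscillation at most $\eta_k$ on $I$. If $\zeta\in I$ lies
outside the two exceptional sets in (d), then for all $l>k$
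\[
a_1(\rho_l\zeta)\le\tau+\e,\qquad 1-a_2(\rho_l\zeta)\ge\tau-\e .
\]
By induction, $|q_l(\zeta)-\tau|\le\max\{\e,\eta_k\}$ for all $l\ge k$. Hence
the mean of $|q-\tau|$ over $I$ tends to $0$ as $k\to\infty$, uniformly in $I$.
Thus $q\in L^\infty\cap VMO=QC$.

Since $q\in VMO$, the difference between $\hat q(z)$, $z\in\tp(I)$, and the mean
of $q$ over $I$ tends to $0$ with $|I|$. So
\[
a_1(z_I)-o(1)\le\hat q(z)\le1-a_2(z_I)+o(1)\qquad(I\in\cD,\ z\in\tp(I)).
\]
If $|B_i(z)|$ stays away from $1$, then so does $|B_i(z_I)|$. The assertion now
follows from (b).
\end{proof}

Part (1) of the following theorem is due to Gorkin and Mortini (see the proof of
\cite[Observation 5.9]{fm}).

\begin{theorem}\label{tree}
Let $x,y\in\M$.
\begin{enumerate}
\item If $y\in k(x)$, then $k(y)\subseteq k(x)$.
\item $k(x)\cap k(y)\ne\emptyset$ if and only if $Q(x)=Q(y)$.
\item Among the $k$-hulls contained in $Q(x)$ there is a smallest one.
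\item The $k$-hulls contained in $k(x)$ are totally ordered by inclusion.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $m\notin k(x)$, and take $g$ as in Theorem \ref{hull}(4) for $S=\{m\}$.
Then $g(y)=0$, and $|g|=1$ on a set $W^*$ containing $m$. By Lemma \ref{axler},
$m\notin k(y)$.

(2) One direction follows from \eqref{incl}. Suppose that
$k(x)\cap k(y)=\emptyset$. Write $\M=S_1\cup S_2$, where $S_1$ is a closed set
missing $k(x)$ and $S_2$ is a closed set missing $k(y)$. Theorem \ref{hull}
gives $f_1,f_2$ in the unit ball of $\Hi$ with $|f_1(x)|<1$, $|f_2(y)|<1$ and
$|f_i|=1$ near $S_i$. Lemma \ref{axler} gives Blaschke products $B_i$ with
$|B_i|=1$ on $S_i$ and $B_i=0$ on $N(f_i)$. By Lemma \ref{sep}, there is
$q\in QC$, $0\le q\le1$, with $q=1$ on $N(f_1)$ and $q=0$ on $N(f_2)$.

Consider the $L^\infty$-functions $t_i=1-|f_i|$ and
\[
p=\min\bigl\{1,\max\{0,\,q+\lambda t_1-\lambda t_2\}\bigr\},
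\]
where $\lambda$ is so large that $\lambda(1-|f_1(x)|)\ge1$ and
$\lambda(1-|f_2(y)|)\ge1$. If $m\in\M$ and $|f_1(m)|<1$, then $m\in S_2$, and so
$t_2=0$ on $\supp m$. In particular $p=1$ on $\supp m$ for $m\in N(f_1)$.
Similarly $p=0$ on $\supp m$ for $m\in N(f_2)$. For all other $m$, the functions
$q,t_1,t_2$ are constant on $\supp m$. Hence $p\in QC$.

If $x\in N(f_1)$, we have seen that $p(x)=1$. Otherwise $\lambda t_1\ge1$ and
$t_2=0$ on $\supp x$, and again $p(x)=1$. Likewise $p(y)=0$. So $Q(x)\ne Q(y)$.

(3) By (1), (2) and induction, finitely many of the sets $k(m)$, $m\in Q(x)$,
always have a common point. By compactness their intersection $K$ is non-empty,
and by (1) we have $k(m)=K$ for $m\in K$.

(4) Let $y_1,y_2\in k(x)$. By (1) it suffices to rule out that
$y_2\notin k(y_1)$ and $y_1\notin k(y_2)$. In that case Theorem \ref{hull} gives
$g_i\in\JJ(y_i)$ of norm one with $|g_1|=1$ near $y_2$ and $|g_2|=1$ near $y_1$.
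Choose $W_1\subseteq\D$ such that $W_1^*$ contains $y_1$ and lies in the
interior, relative to $\M$, of the set $\{g_1=0,\ |g_2|=1\}$. By analyticity,
this set contains every Gleason part that meets $W_1^*$. Hence $g_1(z_I)\to0$
and $|g_2(z_I)|\to1$ along every $\cD_R(W_1)$, and so along some family $\cW_1$
surrounding $W_1$. We may assume that $|g_1(z_I)|<1/2<|g_2(z_I)|$ for all
$I\in\cW_1$. Define $W_2$ and $\cW_2$ symmetrically.

The families $\cW_1$ and $\cW_2$ are disjoint. By Harnack's inequality and
\eqref{weak}, we have $d_{\cW_2}(I)\le C(1-|g_2(z_I)|)$, which tends to $0$
along $\cW_1$. Similarly $d_{\cW_1}\to0$ along $\cW_2$. Let $E$ be the set of
points that lie in some arc of $\cW_1$ and in no smaller arc of $\cW_2$. Then
\[
|I\setminus E|\le d_{\cW_2}(I)|I|\quad(I\in\cW_1),\qquad
|I\cap E|\le d_{\cW_1}(I)|I|\quad(I\in\cW_2).
\]
By \eqref{poisson}, $\hat\chi_E=1$ on $W_1^*$ and $\hat\chi_E=0$ on $W_2^*$. If
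$\hat\chi_E(x)<1$, Lemma \ref{axler} with $u=\chi_E$ shows that
$y_1\notin k(x)$. Otherwise the same lemma with $u=1-\chi_E$ shows that
$y_2\notin k(x)$. Either way we have a contradiction.
\end{proof}

\begin{corollary}\label{both}
A $QC$-level set contains at most one regularity point of type two. Moreover,
$Q(x)=\{x\}$ if and only if $x\in\RI\cap\RII$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{tree}(2). Let $x\in\RI\cap\RII$
and $y\in Q(x)$. Then $k(y)$ meets $k(x)=\{x\}$, and so $y=x$. The converse
follows from \eqref{typeone} and \eqref{incl}.
\end{proof}

\section{Are there regularity points outside the Shilov boundary?}\label{off}

We first reduce the question to one about interpolating sequences.

\begin{lemma}\label{crit}
We have $\RII\subseteq\Gamma$. Conversely, if $k(x)\subseteq\Gamma$, then
$x\in\RII$.
\end{lemma}

\begin{proof}
By analyticity, $k(x)$ contains the Gleason part of $x$. This gives the first
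assertion. In view of Su\'arez's theorem, the second follows once we know that
$k(x)$ is connected.

Let $k(x)\subseteq O_1\cup O_2$, where the $O_i$ are disjoint open sets and
$x\in O_1$. The set $k(x)$ is the intersection of the hull-kernel closures
$\hat V$ of the closed neighborhoods $V$ of $x$. So there is such a $V$ with
$V\subseteq O_1$ and $\hat V\subseteq O_1\cup O_2$. Shilov's idempotent theorem,
applied to the quotient of $\Hi+C$ by the kernel of $V$, yields a function equal
to $0$ on $\hat V\cap O_1$ and to $1$ on $\hat V\cap O_2$. It lies in $\JJ(x)$,
so $k(x)\cap O_2=\emptyset$.
\end{proof}

So we look for a point $x$ such that, for every interpolating sequence $W$, some
family $\cF$ hidden from $W$ has $x$ in the closure of $\{z_J:J\in\cF\}$.

A family $\cT\subseteq\cD$ is \emph{$K$-Carleson} if
$\sum_{T\in\cT,\,T\subseteq I}|T|\le K|I|$ for all $I\in\cD$. For $I_0\in\cD$
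and an integer $L\ge1$, let $\cB(I_0,L)$ be the family of dyadic arcs
$J\subseteq I_0$ with $|J|>2^{-L}|I_0|$. It has fewer than $2^L$ members. We
give it the probability measure $P$ defined by $P(\{J\})=|J|/(L|I_0|)$.

\begin{lemma}\label{gates}
Let $\cT\subseteq\cB=\cB(I_0,L)$ be $K$-Carleson, with $I_0\in\cT$, and let
$m,r\ge1$ be integers. There are families $\cF_1,\dots,\cF_m\subseteq\cB$ with
the following properties.
\begin{enumerate}
\item $d_{\cF_j}(I)\le K2^{-r}$ for all $I\in\cT$ and all $j$.
\item If $\cG\subseteq\cB$ and $P(\cG)\ge\beta\ge4Kmr/L$, then
$P(\cG\cap\cF_j)\ge2^{-r-2}\beta$ for all but at most $16K2^r/\beta$ indices
$j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify each $T\in\cT$ with $[0,1)$, and let $A_j(T)$ be the set of points of
$T$ whose binary digits in the places $(j-1)r+1,\dots,jr$ vanish. With respect
to normalized measure on $T$, these are independent events of probability
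$p=2^{-r}$. For $J\in\cB$, let $T(J)$ be the smallest member of $\cT$ containing
$J$. Call $J$ \emph{deep} if $|J|\le2^{-mr}|T(J)|$. Let $\cF_j$ consist of the
deep arcs $J$ with $J\subseteq A_j(T(J))$.

If $I\in\cT$, every member of $\cF_j$ inside $I$ lies in a set $A_j(T)$ with
$T\subseteq I$. This gives (1).

For (2), let $\Lambda$ be any set of $\ell>16K/(p\beta)$ indices. It suffices to
show that the inequality holds for some $j\in\Lambda$. The arcs that are not
deep have $P$-measure at most $Kmr/L\le\beta/4$. Let $H(T)$ be the set of points
of $T$ that lie in fewer than $p\ell/2$ of the sets $A_j(T)$, $j\in\Lambda$. By
Chebyshev's inequality,
\[
|H(T)|\le\frac4{p\ell}\,|T|\le\frac\beta{4K}\,|T| .
\]
So the union $H$ of the sets $H(T)$ has measure at most $\beta|I_0|/4$, and the
arcs contained in $H$ have $P$-measure at most $\beta/4$.

Thus the deep arcs of $\cG$ not contained in $H$ have $P$-measure at least
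$\beta/2$. A deep arc $J$ is either contained in $A_j(T(J))$ or disjoint from
it. Hence each of these arcs belongs to at least $p\ell/2$ of the families
$\cF_j$, $j\in\Lambda$. Averaging over $\Lambda$ gives an index $j$ with
$P(\cG\cap\cF_j)\ge p\beta/4$.
\end{proof}

We use this lemma in a transfinite induction. There are $\mathfrak c$
requirements to meet, but we may not be able to avoid the exceptional indices
for that many steps. We therefore bundle the requirements, and choose the
parameters so that a certain covering number is as small as possible. Covering
numbers of this kind, without the ultrafilter, were studied by Goldstern and
Shelah \cite{gs}.

Fix a free ultrafilter $\mathscr U$ on $\N$. ``For almost all $n$'' will mean
``for all $n$ in some member of $\mathscr U$''.

\begin{proposition}\label{filter}
There are sequences $(L_n)$ and $(N_n)$ of positive integers, with
$N_n\to\infty$, that have the following property. Given dyadic arcs $I_n$, there
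is a collection $\mathscr F$ of sequences $(\cF_n)$, with
$\cF_n\subseteq\cB_n=\cB(I_n,L_n)$, such that:
\begin{enumerate}
\item for any finitely many members of $\mathscr F$, the intersection of their
$n$-th terms is non-empty for almost all $n$;
\item if $\cT_n\subseteq\cB_n$ is $N_n$-Carleson for each $n$, then some
$(\cF_n)\in\mathscr F$ satisfies
\[
d_{\cF_n}\le\e_n:=2N_n^22^{-N_n}\quad\text{on }\cT_n\cup\{I_n\}
\]
for almost all $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M=(M_n)$ and $N=(N_n)$ be sequences of positive integers. Consider
sequences $Y=(Y_n)$ of sets $Y_n\subseteq\{1,\dots,M_n\}$ with $\#Y_n\le N_n$.
Say that $Y$ \emph{catches} $(j_n)\in\prod_n\{1,\dots,M_n\}$ if $j_n\in Y_n$ for
almost all $n$. Let $\operatorname{cov}(M,N)$ be the least cardinality of a set
of such $Y$ that together catch every element of the product.

Call the pair $(M,N)$ \emph{admissible} if $N_n\to\infty$ and, for each $k$, we
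have $M_n\ge\exp_k(N_n)$ for all large $n$. Here $\exp_k$ is the $k$-th iterate
of $t\mapsto2^t$. Admissible pairs exist. Since cardinals are well ordered, we
can fix an admissible pair for which $\kappa=\operatorname{cov}(M,N)$ is
minimal. As $M_n/N_n\to\infty$, the cardinal $\kappa$ is infinite. Changing
finitely many terms, we may assume that $M_n\ge4$ for all $n$. Put
\[
L_n=\lfloor\log_2\log_2M_n\rfloor,\qquad m_n=\lfloor\sqrt{L_n}\rfloor,\qquad
N_n'=2^{N_n^2}.
\]
The pair $(m,N')$ is again admissible. By minimality,
\begin{equation}\label{minimal}
\operatorname{cov}(m,N')\ge\kappa .
\end{equation}

The family $\cB_n$ has at most $M_n$ subfamilies. Hence there are sequences
$(Y_n^\alpha)$, $\alpha<\kappa$, where $Y_n^\alpha$ consists of at most $N_n$
subfamilies of $\cB_n$, that together catch every sequence of subfamilies. Let
$\cT_n^\alpha$ be the union of $\{I_n\}$ and all the $N_n$-Carleson members of
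$Y_n^\alpha$. This family is $2N_n^2$-Carleson. For every sequence $(\cT_n)$ as
in (2), there is an $\alpha$ such that $\cT_n\subseteq\cT_n^\alpha$ for almost
all $n$.

Apply Lemma \ref{gates} to $\cT_n^\alpha$, with $K=2N_n^2$, $m=m_n$ and $r=N_n$.
We obtain families $\cF^\alpha_{n,j}$, $1\le j\le m_n$, whose densities are at
most $\e_n$ on $\cT_n^\alpha$. Let $P_n$ be the probability measure on $\cB_n$,
and let $\theta_n=2^{-N_n-2}$. By induction on $\alpha$ we shall choose indices
$j_n^\alpha$ so that the families $\cF_n^\alpha=\cF^\alpha_{n,j_n^\alpha}$
satisfy, for every finite $s\subseteq\kappa$,
\begin{equation}\label{induct}
P_n\Bigl(\bigcap_{\xi\in s}\cF_n^\xi\Bigr)\ge\theta_n^{\#s}
\quad\text{for almost all }n .
\end{equation}
The empty intersection is understood to be $\cB_n$.

Suppose that the choices have been made below $\alpha$, and that \eqref{induct}
holds for all finite $s\subseteq\alpha$. Fix such an $s$. For all large $n$,
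\[
\theta_n^{\#s}\ge8N_n^3m_n/L_n\quad\text{and}\quad
32N_n^22^{N_n}\theta_n^{-\#s}\le N_n' .
\]
So Lemma \ref{gates}(2) shows that, for almost all $n$, the set
\[
Z_n^s=\Bigl\{j\le m_n:
P_n\Bigl(\cF^\alpha_{n,j}\cap\bigcap_{\xi\in s}\cF_n^\xi\Bigr)
<\theta_n^{\#s+1}\Bigr\}
\]
has at most $N_n'$ elements. For the other $n$, replace $Z_n^s$ by the empty
set. The ordinal $\alpha$ has fewer than $\kappa$ finite subsets. By
\eqref{minimal}, there is a sequence $(j_n^\alpha)$ that is caught by none of
the $(Z_n^s)$. Since $\mathscr U$ is an ultrafilter, for each $s$ we have
$j_n^\alpha\notin Z_n^s$ for almost all $n$. This gives \eqref{induct} for
$s\cup\{\alpha\}$, and the induction continues.

The collection $\mathscr F=\{(\cF_n^\alpha):\alpha<\kappa\}$ has the required
properties.
\end{proof}

We can now determine the closure of $\RII$.

\begin{theorem}\label{dense}
The regularity points of type two that lie outside the Shilov boundary form a
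dense subset of $\Gamma$. In particular $\overline{\RII}=\Gamma$.
\end{theorem}

\begin{proof}
Let $V$ be a closed neighborhood in $M(\Hi)$ of a point of $\Gamma$. By Lemma
\ref{crit}, it suffices to find $x\in(V\cap\M)\setminus X$ with
$k(x)\cap G=\emptyset$. Let $(L_n)$ and $(N_n)$ be as in Proposition
\ref{filter}.

By Hoffman's theorems, $V$ contains hyperbolic disks of arbitrarily large radius
with centers arbitrarily close to $\T$. So there are dyadic arcs $H_l$ with
$|H_l|\to0$ such that $z_J\in V$ for all $J\in\cB(H_l,l)$. Pass to a subsequence
that converges to a point $\zeta\in\T$, and replace each arc by one of its
quarters whose closure misses $\zeta$. A further subsequence gives pairwise
disjoint dyadic arcs $I_n$ such that $\sum_nL_n|I_n|<\infty$ and $z_J\in V$ for
all $J\in\cB_n=\cB(I_n,L_n)$.

Let $\mathscr F$ be given by Proposition \ref{filter}. By its property (1), the
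closures in $M(\Hi)$ of the sets
\[
\{z_J:J\in\cF_n,\ n\in A\},\qquad(\cF_n)\in\mathscr F,\quad A\in\mathscr U,
\]
have a common point $x$. Clearly $x\in V$, and $x\in\M$ because $\mathscr U$ is
free. The points $z_J$, $J\in\bigcup_n\cB_n$, satisfy the Blaschke condition, as
$\sum(1-|z_J|)=\sum_nL_n|I_n|$. Their Blaschke product vanishes at $x$, and so
$x\notin X$.

Let $W$ be an interpolating sequence. Then $\sum_{w\in W}(1-|w|)\delta_w$ is a
Carleson measure, so that each family $\cD_R(W)$ is $K$-Carleson for some
$K=K(R,W)$. Hence we can choose $R_n\to\infty$ such that
$\cT_n=\cB_n\cap\cD_{R_n}(W)$ is $N_n$-Carleson for all large $n$. For the other
$n$, put $\cT_n=\emptyset$. By property (2), there are $(\cF_n)\in\mathscr F$
and $A\in\mathscr U$ with $d_{\cF_n}\le\e_n$ on $\cT_n\cup\{I_n\}$ for $n\in A$.

We claim that $\cF=\bigcup_{n\in A}\cF_n$ is hidden from $W$. Fix $R$, and let
$I\in\cD_R(W)$ be a small arc with $d_{\cF}(I)>0$. Two cases can occur.

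\emph{Case 1.} $I\in\cB_n$ for some $n\in A$. As each $\cB_n$ is finite and $I$
is small, $n$ is large. So $I\in\cT_n$, and
$d_{\cF}(I)=d_{\cF_n}(I)\le\e_n$.

\emph{Case 2.} Otherwise every $I_n$ that meets $I$ is contained in $I$. Since
the $I_n$ are disjoint and $d_{\cF_n}(I_n)\le\e_n$ for $n\in A$, we get
$d_{\cF}(I)\le\sup\{\e_n:I_n\subseteq I\}$.

As $\e_n\to0$, the claim follows. Lemma \ref{hidden} now gives $f$ in the unit
ball of $\Hi$ with $|f|=1$ on $W^*$ and $\sup_{J\in\cF}|f(z_J)|<1$. By the
choice of $x$, we have $|f(x)|<1$. So $k(x)\cap W^*=\emptyset$, by Lemma
\ref{axler}. Since $W$ was arbitrary, $k(x)\cap G=\emptyset$.
\end{proof}

\begin{corollary}
There is a dense set of points $x\in\Gamma$ such that $\supp x$ has more than
one point and is not contained in $\supp y$ for any other $y\in\M$. In
particular, there are maximal support sets, other than singletons, that are not
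the support set of any point of $G$.
\end{corollary}

\begin{proof}
Let $x\in\RII\setminus X$ and $y\ne x$. By Theorem \ref{hull}, there is $f$ in
the unit ball of $\Hi$ with $|f(x)|<1=|f(y)|$. Then $f$ is a unimodular constant
on $\supp y$, but not on $\supp x$.
\end{proof}

The points of Theorem \ref{dense} need not belong to the spectrum of a given
larger Douglas algebra. This leaves the following question.

\medskip
{\bf Q1} Let $D$ be a Douglas algebra. Are the regularity points of type two for
$D$ dense in $\Gamma\cap M(D)$?

\end{document}
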